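\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hl}{\hat\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fp}{\operatorname{fp}\!\!\int}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}

\begin{document}

\centerline{\Large\bf Radiation from Moving Mirrors}
\vspace{.4cm}
\centerline{\Large\bf at Finite 't Hooft Coupling}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A subcritical Domain Wall in $AdS_4$ acts as an accelerating mirror. The ${\cal N}=4$ Super-Yang-Mills radiation around it is known in the free theory and near infinite 't Hooft coupling $\lambda$, and the two answers are close. We compute it in the interacting, weakly coupled theory, through order $\lambda^{3/2}$, for any $N$ and in closed form in the wall tension. We find that A) for negative tension the two-loop correction is a polynomial which moves the free result towards the holographic one; and B) for positive tension a maximally symmetric perturbative vacuum exists only below $9\lambda/16\pi$ times the critical tension (with Karch-Randall boundary conditions). Hence, at fixed positive tension, the free vacuum does not survive a small interaction. As a check, our formula reproduces the first two Taylor coefficients of the holographic result at small tension.

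As a byproduct, we obtain the two-loop radiation at the Banks-Zaks fixed point, and the first weak coupling corrections to the R\'enyi entropy of a sphere in ${\cal N}=4$ SYM.
\end{abstract}

\tableofcontents

\section{Introduction}

Braneworld holography replaces a semiclassical gravity problem by a classical one in five dimensions, at the price of making the quantum fields strongly coupled. To interpret its answers one needs to know how particle production depends on the coupling. Pujol\`as \cite{pujolas} found a setting where this can be studied: a Domain Wall (DW) in $AdS_4$ whose acceleration is below the curvature scale. The radiation is then a Casimir energy $p$ on $AdS_3\times S_1$, and the tension fixes the length $2\pi/\nu$ of the circle. Negative tension means $\nu>1$ and positive tension $\nu<1$. For ${\cal N}=4$ Super-Yang-Mills (SYM) he obtained
\begin{equation}\label{known}
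p^{free}=(1-\nu^2)\Big(1+\frac{\nu^2}{3}\Big),\qquad
p^{strong}=4x^2(1-x^2)\quad\hbox{with}\quad \nu=2x-\frac1x ,
\end{equation}
at $\lambda=0$ and $\lambda=\infty$. Their ratio lies between $3/4$ and $81/80$, from which he concluded that the radiation is not very sensitive to the coupling.

The same functions describe the thermal state on hyperbolic space \cite{emparan} and the R\'enyi entropy of a sphere with index $1/\nu$ \cite{hmsy}, and most later progress was made in that language. The $\lambda^{-3/2}$ correction at strong coupling was found in \cite{gm}. The first two derivatives at $\nu=1$ were related to stress tensor correlators in \cite{perlmutter,hms,llps}. At weak coupling, interactions have been included for scalar models \cite{mfs,db}, and for gauge theories in flat space \cite{ft,vm} and on $S_3$ \cite{sv,amv,my}. To our knowledge, for a four dimensional gauge theory at generic $\nu$ only the free result is available on the weak side.

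Here we supply the interactions. For gauge group $SU(N)$, with $\lambda=g_{YM}^2N$ and $\hl\equiv\lambda/4\pi^2$, our main result is
\begin{equation}\label{main}
\boxed{\;p=p^{free}+\frac23\,\hl\,\nu^2(\nu-1)(3\nu-1)-4\,\hl\,\nu^2(2\nu-1)\,h_*+O(\hl^2)\;}
\end{equation}
where
\begin{equation}\label{hstar}
h_*=\sqrt{\hl\,\nu(\nu-1)+\tfrac94\hl^2}-\tfrac32\hl .
\end{equation}
At fixed negative tension the two corrections are of order $\lambda$ and $\lambda^{3/2}$. In the window $\nu-1=O(\hl)$ both are of order $\hl^2$, and the error drops to $O(\hl^3)$ away from the branch point.

The square root becomes imaginary at a positive tension of order $\lambda$. The reason is that the scalar modes which are constant on the circle saturate the Breitenlohner-Freedman (BF) bound of $AdS_3$, and the interactions push them below it. This mechanism was discovered in the $O(N)$ model by Metlitski, Fuertes and Sachdev \cite{mfs}, and Section \ref{sec:resum} adapts their argument. The new ingredients are the two-loop free energy and the scalar mass of the gauge theory, as exact functions of $\nu$.

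Section \ref{sec:two} contains the two-loop computation. Section \ref{sec:zero} treats the scalar zero modes, completes the derivation of \eqref{main} and compares it with the gravity dual. In Section \ref{sec:BZ} we apply the same diagrams to a CFT without scalars, which gives a further check. We summarize in Section \ref{sec:concl}.

\section{Two-loop radiation from Domain Walls}\label{sec:two}

\subsection*{Preamble: From the wall to $AdS_3\times S_1$}

We recall the setup of \cite{pujolas}. Let $\wt\sigma=\sigma\ell_4/4M_P^2$ be the tension in units of its critical value, with $|\wt\sigma|<1$. The DW spacetime is conformal to $AdS_3$ times an interval, which the boundary conditions complete to a circle of length
\begin{equation}\label{circle}
\frac{2\pi}{\nu}=
\begin{cases}
2\pi+2\arcsin\wt\sigma & \hbox{Karch-Randall (KR)},\\
2\pi+4\arcsin\wt\sigma & \hbox{`reflecting', in the sense of \cite{pujolas}}.
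\end{cases}
\end{equation}
The fermions are antiperiodic. The Euclidean section is $H_3\times S_1$, with unit radius and temperature $T=\nu/2\pi$. If $f$ is the free energy density and $d=N^2-1$, then
\begin{equation}\label{pdef}
{\cal E}=f-\nu\,\partial_\nu f,\qquad {\cal E}(\nu)-{\cal E}(1)=-\frac{3d}{32\pi^2}\,p(\nu),
\end{equation}
which is the normalization used in \eqref{known}.

The space $H_3\times S_1$ is conformal to a flat cone whose tip is the boundary of $H_3$. We perturb around the free vacuum of \cite{pujolas}, in which the fields are regular at the tip, with no holonomy and no scalar expectation value. At $\nu=1$ this is the Minkowski vacuum.

\subsection{Feynman rules}\label{sec:rules}

We use Coulomb gauge, as was done on $S_3$ in \cite{amv,my}. Frequencies on the circle are $\omega\in\nu\mathbb Z$ for bosons and $\omega\in\nu(\mathbb Z+\frac12)$ for fermions. With $r$ the geodesic distance on $H_3$, we write
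$$
C=\coth r,\quad S=\frac1{\sinh r},\quad m=|\omega|,\quad \iota=\frac1{|\omega|},\quad \eta={\rm sign}\,\omega,
$$
and
\begin{equation}\label{wu}
w=(m+C)e^{-mr},\qquad u=\frac{C-w}{m^2}.
\end{equation}
These functions obey
\begin{equation}\label{ode}
w''=(m^2+2S^2)w,\qquad u''=2S^2u-w .
\end{equation}
In a frame parallel transported along the geodesic, with unit tangent $n$, the propagators are $1/4\pi$ times
\begin{equation}\label{props}
\begin{array}{ll}
\hbox{conformal scalar:} & G=Se^{-mr},\quad\hbox{so that } G'=-Sw,\\[2pt]
A_0 \hbox{ and ghosts:} & C-1,\\[2pt]
\hbox{transverse gluon:} & D=2S^2u\;nn+Su'\,(1-nn),\\[2pt]
\hbox{fermion:} & Se^{-mr}\,(a\,n\!\cdot\!\gamma-i\eta\, b\,\gamma^0),
\end{array}
\end{equation}
with $a,b=m+\frac12(C\pm S)$.

These are easily verified. For a kernel with radial and tangential components $(D_r,D_t)$, transversality reads $D_r'+2CD_r=2SD_t$. The curl is an antisymmetric matrix on the plane normal to $n$, with entry $D_t'+CD_t-SD_r=-Sw$. At $r>0$ the second curl has components $(2S^2w,Sw')$, and adding $m^2D$ gives the transverse projector $(2S^2C,SC')$. For spinors, the Dirac operator of $H_3$ sends a function $F(r)$ to $(F'+(C-S)F)\,n\!\cdot\!\gamma$, and sends $F\,n\!\cdot\!\gamma$ to $F'+(C+S)F$.

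The finite parts of $G$, $C-1$ and $\tr D$ at $r=0$ are $-m$, $-1$ and $-2\tau$, where $\tau\equiv m-\iota$.

We write the two-loop free energy as
\begin{equation}\label{f2F}
f_2=\frac{\lambda d\,T^2}{16\pi^2}\sum_{\omega_1+\omega_2+\omega_3=0}F(\omega_1,\omega_2,\omega_3),
\end{equation}
where the subscripts label the lines of a diagram.

\subsubsection*{Zero frequencies}

As $m\to0$ one has $u=(rC-1)/m+r-r^2C/2+O(m)$. The pole is a pure gauge, proportional to $\nabla\nabla'(rC)$. For the gluon zero mode we replace its coefficient by an arbitrary gauge parameter $\xi$. Accordingly we set $\iota=\xi$ and $m=\eta=0$ at $\omega=0$, so that $m=\omega^2\iota$ and $\eta=\omega\iota$ always hold. The radial integrals below converge exponentially at large $r$, so they have at most a simple pole in each $m_i$. Hence the formulas for generic frequencies remain valid when one frequency vanishes.

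The term with all three frequencies zero belongs to a three dimensional theory that knows about $\nu$ only through its coupling $\lambda T$. It therefore contributes a pure number times $\lambda T^2$. That number is finite, because at $\nu=1$ the full theory is in its flat space vacuum. We shall not evaluate this term, since the coefficient of $T^2$ will be fixed by matching.

\subsubsection*{Regularization}

Radial integrals are cut off at small $r$, and $\fp$ denotes the finite part of $\int_0^\infty dr$. The sums are cut off by $\exp(-\sum\omega_i^2/\Lambda^2)$, and powers of $\Lambda$ are discarded. This prescription is independent of $\nu$ but it is not covariant. The finite counterterms that it requires are dealt with in Section \ref{sec:sum}.

Call a term \emph{null} if it is a polynomial in the frequencies times a function of only one of them. By Poisson summation, the sum over the other frequency gives $1/\nu$ times odd powers of $\Lambda$. The remaining sum is $1/\nu$ times an integral, plus a series in even powers of $\Lambda$. A null term thus adds at most a $\nu$-independent constant to $f_2$. We write $\simeq$ for equality up to null terms and relabelling of identical lines.

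\subsubsection*{Radial integrals}

Let $\ell(M)=\fp(C-1)e^{-Mr}=-\psi(1+M/2)+{\rm const}$, and $L=\ell+1/M$. Integrating by parts with $C'=-S^2=1-C^2$, one finds for $K_j=\fp S^2C^je^{-Mr}$
\begin{equation}\label{K}
\begin{aligned}
K_0&=-M(L+1),\qquad K_1=\tfrac12M^2L+\tfrac34M^2-\tfrac16,\\
K_2&=-\big(\tfrac16M^3+\tfrac13M\big)L-\tfrac{11}{36}M^3-\tfrac5{18}M,\\
K_3&=\big(\tfrac1{24}M^4+\tfrac13M^2\big)L+\tfrac{25}{288}M^4+\tfrac{35}{72}M^2-\tfrac{19}{180}.
\end{aligned}
\end{equation}
Likewise, $Y_j=\fp S^je^{-Mr}$ and $Z_j=\fp CS^je^{-Mr}$ satisfy
\begin{equation}\label{Y}
\begin{aligned}
Y_3&=\tfrac12(M^2-1)Y_1+\tfrac34M^2+\tfrac1{12},\\
12Y_5&=(M^2-9)Y_3+\tfrac7{24}M^4-\tfrac34M^2-\tfrac{17}{120},\\
Z_1&=-M(Y_1+1),\qquad Z_3=-\tfrac13M\big(Y_3+\tfrac16M^2-\tfrac12\big).
\end{aligned}
\end{equation}
The bosonic diagrams need only $J=\fp S^2w_1w_2w_3$ and $E=\fp(C-1)w_2w_3$. Put $x_i=m_i^2$ and $M=m_1+m_2+m_3$. Up to polynomials in the $x_i$, which give null terms, Eq. \eqref{K} yields
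\begin{align}
8J={}&H\,\ell(M)-2m_1m_2m_3\nonumber\\
&+\sum_{cyc}\big[m_1(x_2+x_3-x_1)+m_2m_3(x_1-x_2-x_3+2)\big],\label{J}\\
E={}&\big(1-\tfrac12(x_2+x_3)\big)\,\ell(m_2+m_3)+\tfrac12(m_2+m_3-m_2m_3).\label{E}
\end{align}
Here $H=2\sum_{i<j}x_ix_j-\sum_i x_i^2$, which vanishes when the frequencies add up to zero. By \eqref{wu}, replacing $w_i$ by $u_i$ in an integral amounts to acting with
$$
\Delta_iX\equiv\frac{X|_{m_i=0}-X}{x_i},
$$
with the $m_i$ treated as independent.

\subsection{The diagrams}\label{sec:diagrams}

We shall see that all transcendental functions cancel, up to null terms. What remains is of two kinds. The first is polynomials in $\omega_i$ and $\eta_i$, of degree zero or two in the frequencies, which we call \emph{even}. The second is a single structure for each helicity $s$,
\begin{equation}\label{Ws}
W_s=\Theta\;\frac{m_1m_2+s^2}{m_3}.
\end{equation}
Here $\Theta=1$ if $\omega_1\omega_2>0$, $\Theta=\frac12$ if exactly one of $\omega_1,\omega_2$ vanishes, and $W_s=0$ otherwise. The $W_s$ arise from the identities
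\begin{equation}\label{ids}
m_1m_2\iota_3=2W_0-\omega_1\omega_2\iota_3,\qquad
\iota_1\iota_2\iota_3\sum_i x_i=2\sum_i\iota_i-\frac4{\max_i m_i},
\end{equation}
which hold because the largest $m_i$ is the sum of the other two.

\subsubsection{Scalars}

The quartic coupling of the six scalars gives $\frac{15}2m_1m_2$, which is even. Each scalar also has two seagull and two exchange diagrams with the gauge field, which we put on line 3:
\begin{equation}\label{Fphi}
F_\phi=m_1\tau_3+\tfrac12m_1-\tfrac14(\omega_1-\omega_2)^2\,\ell(m_1+m_2)-2\Delta_3J .
\end{equation}
In the last term, transversality lets the two derivatives act on different scalar lines, so the integrand is $-D_rG_1'G_2'$. Now $H|_{m_3=0}=-x_3(\omega_1-\omega_2)^2$, so $\ell$ cancels between the last two terms. Using $x_2-x_1-x_3=2\omega_1\omega_3$, the rest is
\begin{align}
F_\phi&\simeq\tfrac14m_1m_2+m_1m_3+m_1\omega_1\eta_3-\tfrac12m_1m_2\iota_3\nonumber\\
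&\simeq-W_0+\hbox{even}.\label{Fphi2}
\end{align}

\subsubsection{Gluons}

Diagrams with only one transverse line are null, because the $A_0$ and ghost propagators do not depend on the frequency.

The cubic transverse vertex is $\frac g2f^{abc}B^a\cdot(A^b\times A^c)$, with $B={\rm curl}\,A$. Contracting two of them with the kernels given below \eqref{props}, one gets
\begin{equation}\label{cubic}
-\fp S^2\big[w_1u_2'u_3'+w_1'(u_2u_3)'+2u_1w_2w_3\big]-\tfrac49\tau_2\tau_3 .
\end{equation}
The last term comes from the contact part $\frac23\delta$ of the transverse projector in $\langle BB\rangle$. The quartic vertex gives $\frac23\tau_2\tau_3$.

To reduce \eqref{cubic}, expand $(w_1u_2u_3)''$ with \eqref{ode} and integrate by parts, using $(S^2)''=4S^2+6S^4$. The $r^3$ coefficient of $w_1u_2u_3$ is $\frac19\tau_2\tau_3$ plus a polynomial, and this fixes the boundary term:
$$
\fp S^2\big[w_1u_2'u_3'+w_1'(u_2u_3)'\big]\simeq
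\tfrac12\big[(4-x_1)\Delta_2\Delta_3+\Delta_2+\Delta_3\big]J-\tfrac5{18}\tau_2\tau_3 .
$$
Finally, the exchange of $A_0$ on line 1 involves
$$
\tr D_2D_3=S^2\big[(u_2u_3)''+w_2u_3+u_2w_3\big],
$$
and its first term is integrated by parts with $C''=2S^2C$. The total is
\begin{align}
F_g\simeq{}&\tfrac12\tau_2\tau_3-\tfrac12(4-x_1)\Delta_2\Delta_3J-3\Delta_1J\nonumber\\
&-\tfrac14(\omega_2-\omega_3)^2\big[2\Delta_2\Delta_3J|_{m_1=0}+(\Delta_2+\Delta_3)E\big].\label{Fg}
\end{align}

Let us insert \eqref{J} and \eqref{E}, starting with the function $\ell$. In the sum of \eqref{Fg} over cyclic permutations, the coefficient of $\ell(m_2+m_3)$ is $(\omega_2-\omega_3)^2/16x_2x_3$ times
$$
x_2(x_2-4)+x_3(x_3-4)+6x_2x_3+(x_2-x_3)^2+2(x_2+x_3)(2-x_2-x_3)=0 .
$$
The coefficient of $\ell(m_1)$ is
$$
\frac{4-x_1}{16}\Big[\frac{x_1^2}{x_2x_3}-\frac{(\omega_1-\omega_3)^2}{x_3}-\frac{(\omega_1-\omega_2)^2}{x_2}\Big]=-\frac{4-x_1}{8},
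$$
so that term is null.

The other terms are polynomials times products of distinct $\iota_i$. Those with at most one $\iota$ are null. Those with two can be relabelled as $\iota_2\iota_3P$. With $y=\omega_2$ and $z=\omega_3$,
\begin{align*}
P={}&\tfrac12(y^2-1)(z^2-1)-\tfrac18\big(4-(y+z)^2\big)(yz+1)-\tfrac1{16}(4y^2+4z^2-y^4-z^4)\\
&+\tfrac38\big[y^2z^2+2(y^2+z^2)(yz+1)\big]-\tfrac1{16}(y-z)^2(2+y^2+z^2)\\
={}&yz\,(y^2+yz+z^2),
\end{align*}
so they are even. Those with three are
$$
\tfrac18(4-x_1)m_1\iota_2\iota_3-\tfrac34\iota_1m_2m_3\;\simeq\;\tfrac16\,\iota_1\iota_2\iota_3\sum_ix_i-m_1m_2\iota_3,
$$
where we used $H=0$. By \eqref{ids}, and since $1/\max m_i\simeq3\Theta/m_3$,
\begin{equation}\label{Fg2}
F_g\simeq-2W_1+\hbox{even}.
\end{equation}

\subsubsection{Fermions}

Put the four adjoint Weyl fermions on lines 1 and 2. Let $\mu=m_1+m_2$, $k=2m_1m_2+\frac12$, and $P_\pm=e^{-\mu r}(a_1a_2\pm\eta_1\eta_2b_1b_2)$. Note that
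$$
a_1a_2+b_1b_2=k+\mu C+S^2,\qquad a_1a_2-b_1b_2=S(\mu+C).
$$
After the spinor trace, the exchange of scalars, of $A_0$ and of transverse gluons gives respectively
\begin{gather}
F_Y=-24\fp Se^{-m_3r}P_-,\qquad F_C=-4\fp(C-1)P_+,\nonumber\\
F_T=8\Delta_3Q,\qquad Q=\fp\big(S^2w_3P_+-Sw_3'P_-\big).
\end{gather}

For $\eta_1=\eta_2$ we have $F_Y=-24(\mu K_0+K_1)$ and
$$
Q=2K_3+2MK_2+(x_3+2m_3\mu+k-2)K_1+\big[m_3(k-1)+\mu(x_3-1)\big]K_0 .
$$
Setting $m_3=\mu$ and using \eqref{K},
\begin{align*}
F_Y&=4-24\mu^2,\\
F_T&=2\big[1-(m_1-m_2)^2\big]L(\mu)-\tfrac72\mu^2-4m_1m_2+5,\\
F_C&=-2\big[1-(m_1-m_2)^2\big]L(\mu)+\mu^2-\tfrac{10}3-4\mu+\frac{8m_1m_2+2}\mu .
\end{align*}

For $\eta_1=-\eta_2$ we have
\begin{align}
F_Y&=-24\big[(2m_1m_2-\mu M+\tfrac12M^2)Y_1-\mu M+\tfrac34M^2+\tfrac1{12}\big],\label{FY}\\
Q&=2Y_5+2MZ_3+(x_3+2m_3\mu+k+1)Y_3\nonumber\\
&\quad+m_3(m_3\mu+k)Z_1+m_3(m_3k+\mu)Y_1.\nonumber
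\end{align}
At $m_3=|m_1-m_2|$ the coefficient of $Y_1$ in \eqref{FY} vanishes, and \eqref{Y} gives
$$
F_T=-2(\mu^2-1)Y_1(\mu)-\tfrac72x_3+2,\qquad F_C=2(\mu^2-1)Y_1(\mu)+\mu^2-\tfrac13-4\mu .
$$

So $F_Y$ is even, and in both cases
\begin{equation}\label{Ff2}
F_T+F_C=-\tfrac52\omega_3^2-4\omega_1\omega_2+\tfrac53-4\mu+8W_{1/2}\simeq8W_{1/2}.
\end{equation}

\subsection{Casimir Energy at two loops}\label{sec:sum}

By scaling, the finite part of the sum of an even term is a constant or a multiple of $\nu^2$. No logarithm appears, since the summand is a polynomial on each of the sectors where the signs are fixed.

To sum $W_s$, set $m_3=j\nu$ with $j=1,2,\dots$ The sum over $\omega_1$ is finite, and including both signs of $\omega_3$ it gives
$$
\frac2\nu\Big[\frac{\nu^2(j^2-1)}6+s^2\Big]\quad\hbox{(bosons)},\qquad
\frac2\nu\Big[\frac{\nu^2(2j^2+1)}{12}+s^2\Big]\quad\hbox{(fermions)}.
$$
With the cutoff in place, the Euler-Maclaurin formula expands these in smooth even functions of $j$. The sum over $j$ is then an integral, which contains only odd powers of $\Lambda$, minus half the value at $j=0$. Hence
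\begin{equation}\label{sumW}
\sum W_s=\frac\nu6-\frac{s^2}\nu\quad\hbox{(bosons)},\qquad
\sum W_s=-\frac\nu{12}-\frac{s^2}\nu\quad\hbox{(fermions)}.
\end{equation}

We must still add the counterterms. At this order they are $\nu$-independent operators of dimension at most four, and at most quadratic in the fields. Those built from $A_0$ have vanishing expectation value. By the equations of motion the others reduce to
$$
1,\quad \phi^2,\quad(\partial_0\phi)^2,\quad(\partial_0A_i)^2,\quad\bar\psi\gamma^0\partial_0\psi,\quad A_i^2 .
$$
The expectation values of the first five are combinations of $1$, $T\sum m$ and $T\sum m^3$, that is, of $1$, $\nu^2$ and $\nu^4$. The gluon mass term is different. It gives $T\sum\tau$, which contains $\xi T$. Gauge invariance requires that $\xi T$ cancel in the total. There is no such term in \eqref{Fphi2}, \eqref{Fg2} or \eqref{Ff2}, so this counterterm has no finite part.

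We conclude that the two-loop free energy is a polynomial,
\begin{equation}\label{poly}
f_2=\frac{\lambda d}{64\pi^4}\,\big(c_4\nu^4+c_3\nu^3+c_2\nu^2+c_1\nu+c_0\big),
\end{equation}
and that its odd coefficients come from \eqref{sumW} alone. Suppose there are $n_s$ real scalars and $n_f$ Weyl fermions, each counted by its Dynkin index relative to the adjoint. Then we have to sum $-n_sW_0-2W_1+2n_fW_{1/2}$, and
\begin{equation}\label{odd}
c_3=-\frac{2+n_s+n_f}6,\qquad c_1=2-\frac{n_f}2 .
\end{equation}

Three conditions fix the even coefficients.
\begin{enumerate}
\item For $\nu\to\infty$ we must recover the two-loop free energy in flat space. For ${\cal N}=4$ SYM this is $\lambda d\,T^4/4$ \cite{ft,vm}, so $c_4=1$.
\item The quantity $\lambda\partial_\lambda f$ is the one-point function of the marginal primary operator. Its $\nu$ derivative at $\nu=1$ is an integral of the vacuum two-point function of this operator with the stress tensor, at separated points. That vanishes by conformal invariance, so $f_2'(1)=0$.
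\item The constant $c_0$ drops out of \eqref{pdef}, and we choose $f_2(1)=0$.
\end{enumerate}
For $n_s=6$ and $n_f=4$, Eq. \eqref{odd} gives $c_3=-2$ and $c_1=0$. Then $c_2=1$ and $c_0=0$, so
\begin{equation}\label{f2}
f_2=\frac{\lambda\,(N^2-1)}{64\pi^4}\;\nu^2(\nu-1)^2 .
\end{equation}
Inserting this in \eqref{pdef} gives the second term of \eqref{main}. The value of $c_2$ will be confirmed independently in Section \ref{sec:dual}.

\section{The scalar zero modes}\label{sec:zero}

Infrared divergences on $H_3$ are short distance divergences at the tip of the cone. They correspond to gauge invariant operators on the tip of dimension at most two. In the free theory a mode of frequency $\omega$ has dimension $1+|\omega|$, except that the zero modes of the gauge field enter through field strengths of dimension two. A trace needs at least two fields. Thus the only such operators, apart from the identity, are the bilinears $\tr\phi^I\phi^J$ of the scalar zero modes. These are the only modes that need resummation at fixed $\nu$.

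\subsection{The induced mass}\label{sec:mass}

The kinetic operator of the scalar zero modes is $-\nabla^2-1$. Its spectrum is $q^2\geq0$, with density $q^2dq/2\pi^2$. We need the one-loop self-energy $\delta$ at $q=0$, where the radial eigenfunction is $rS$.

Give the scalar zero mode propagators a small parameter $m=m_0$, keeping $\omega=0$ in the vertices. They change by $-m_0\,rS/4\pi$. Since the self-energy is obtained by opening a line of the vacuum diagrams,
\begin{equation}\label{deltadef}
\frac{\partial f_2}{\partial m_0}\Big|_{m_0=0}=-6d\,\frac{T\,\delta}{8\pi}.
\end{equation}
We can therefore read off $\delta$ from Section \ref{sec:diagrams}. Let the other lines carry frequencies $\pm\omega$. The contributions to $\partial F/\partial m_0$, per scalar, are
\begin{center}
\begin{tabular}{ll}
quartic vertex & $\frac52m$\\[2pt]
seagulls in \eqref{Fphi} & $m-\iota+\frac12$\\[2pt]
exchanges in \eqref{Fphi}, on either scalar line & $\frac12m+\iota+\frac12-m\iota$\\[2pt]
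Yukawa diagram \eqref{FY} & $-4m$\quad(fermionic $\omega$).
\end{tabular}
\end{center}
In the third row, $\ell$ cancels as before because $H=O(m_0^2)$, and the entry comes from the terms of \eqref{J} linear in $m_1$. The terms $\pm\iota$ cancel, and with them the gauge parameter $\xi$.

The bosonic rows add up to $4m+1-m\iota$. Now $1-m\iota$ equals one at $\omega=0$ and vanishes otherwise. Also $\sum m=-\nu/6$ for bosons and $\nu/12$ for fermions. The total is
$$
1-\frac{2\nu}{3}-\frac{\nu}{3}=1-\nu,
$$
and \eqref{deltadef} gives
\begin{equation}\label{delta}
\delta=\hl\,\nu(\nu-1).
\end{equation}
A $\phi^2$ counterterm could add a constant, but conformal invariance requires $\delta=0$ at $\nu=1$, which already holds. For large $\nu$ we recover the flat space thermal mass $\lambda T^2$ \cite{vm}.

\subsection{Resummation and the maximal tension}\label{sec:resum}

For fixed negative tension, $\delta$ is positive. The chains of self-energy insertions sum to
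\begin{equation}\label{ring}
f_{3}=3dT\int_0^\infty\frac{q^2dq}{2\pi^2}\Big[\log\Big(1+\frac\delta{q^2}\Big)-\frac\delta{q^2}\Big]=-\frac{d\,\nu}{4\pi^2}\,\delta^{3/2}.
\end{equation}
The integral is dominated by $q\sim\sqrt\lambda$. The $q$ dependence of the self-energy, and diagrams with two such soft loops, first contribute at order $\lambda^2$. By \eqref{pdef},
\begin{equation}\label{p3}
p_3=-4\nu^2\sqrt\delta\;\partial_\nu\delta=-4\hl\,\nu^2(2\nu-1)\sqrt\delta .
\end{equation}

Near $\nu=1$ the mass is small and this expansion fails. Following \cite{mfs}, we then keep track of the coupling $h_{IJ}$ of $\tr\phi^I\phi^J$ on the tip. It sets the boundary condition $z\partial_z(\phi/z)=h\,\phi/z$, where $z$ is the Poincar\'e coordinate of $H_3$. Near the boundary the wave equation is $(z\partial_z)^2(\phi/z)=\delta\,\phi/z$, which implies $z\partial_zh=\delta-h^2$.

Interactions also add a term linear in $h$. At $\nu=1$ there is no cone, so $h=0$ is an exact fixed point and this term is given by the flat space anomalous dimensions. The traceless bilinears are protected. The trace is the Konishi operator, with anomalous dimension $3\hl+O(\hl^2)$ for any $N$ \cite{konishi}. Writing $\bar h=\frac16\tr h$,
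\begin{equation}\label{flow}
z\partial_zh=\delta-3\hl\,\bar h-h^2+O\big(\hl^2(\nu-1),\,\hl(\nu-1)h,\,\hl^2h,\,\hl h^2,\,h^3\big).
\end{equation}
A state with the symmetries of $AdS_3$ has to sit at a fixed point. The $SO(6)$ invariant one that connects to $h=0$ at $\nu=1$ is $h_*$, given in \eqref{hstar}.

Once the divergences at the tip are absorbed in $h$, the quantity $p$ is a power series in $\hl$ and $h$ with coefficients smooth in $\nu$. The fixed point equation eliminates $h^2$ and all higher powers, leaving
$$
p=A(\hl,\nu)+B(\hl,\nu)\,h_*
$$
with $A$ and $B$ power series in $\hl$. At fixed $\nu>1$ we have $h_*=\sqrt\delta+O(\hl)$. Comparison with \eqref{f2} then gives $A$ through order $\hl$, and comparison with \eqref{p3} gives $B=-4\hl\nu^2(2\nu-1)+O(\hl^2)$. This establishes \eqref{main}. Moreover $p(1)=0$ forces $A(\hl,1)=0$. The omitted terms are therefore of order $\hl^2(\nu-1)$ and $\hl^2h_*$, which is $O(\hl^3)$ in the window $\nu-1=O(\hl)$.

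Let us now turn to positive tension. Take the trace of \eqref{flow} and use $\frac16\tr h^2\geq\bar h^2$. For any real symmetric $h$ this gives, to the order shown,
$$
z\partial_z\bar h\;\leq\;\delta+\tfrac94\hl^2-\big(\bar h+\tfrac32\hl\big)^2 .
$$
If $\delta<-\frac94\hl^2$, there is no perturbative fixed point, whether or not it preserves $SO(6)$. A small constant scalar condensate does not help, because the constant mode has mass squared $-1+O(\hl)$ and so no solution branches off $\phi=0$. By \eqref{delta} the threshold is at $\nu_*=1-\frac94\hl+O(\hl^2)$. In terms of the tension \eqref{circle},
\begin{equation}\label{sigmamax}
\wt\sigma_*=\frac{9\lambda}{16\pi}+O(\lambda^2)\quad\hbox{(KR)},\qquad
\wt\sigma_*=\frac{9\lambda}{32\pi}+O(\lambda^2)\quad\hbox{(reflecting)}.
\end{equation}
Above it $\bar h$ runs to negative values of order one. Our argument does not determine where this flow ends. In particular it does not exclude symmetric states far from $\phi=0$.

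\subsection{Comparison with the 5D gravity dual}\label{sec:dual}

The first two derivatives of $p$ at $\nu=1$ provide a strong test. They are tied to the two and three point functions of the stress tensor \cite{perlmutter,hms,llps}, which in ${\cal N}=4$ SYM do not depend on $\lambda$. From \eqref{known},
$$
p^{free\,\prime}(1)=p^{strong\,\prime}(1)=-\tfrac83,\qquad
p^{free\,\prime\prime}(1)=-\tfrac{144}{27},\qquad p^{strong\,\prime\prime}(1)=-\tfrac{136}{27}.
$$
The mismatch in the second derivative was traced in \cite{llps} (see also \cite{hn}) to a boundary term for free scalars, proportional to the Konishi operator. Expanding \eqref{hstar} at fixed $\hl>0$,
$$
h_*=\frac{\nu-1}3-\frac{(\nu-1)^2}{27\hl}\big(1+O(\hl)\big)+\dots,
$$
and \eqref{main} gives
\begin{align}
p'(1)&=-\tfrac83+\tfrac43\hl-\tfrac43\hl+O(\hl^2),\\
p''(1)&=-\tfrac{144}{27}+\tfrac8{27}+O(\hl).
\end{align}
Both agree with the gravity dual, and neither was used as an input. The second tests the slope of the mass \eqref{delta}. The first then tests the two-loop polynomial \eqref{f2}.

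At fixed negative tension, \eqref{main} reads
\begin{equation}\label{ratio}
\frac p{p^{free}}=1-\frac{2\nu^2}{(\nu+1)(\nu^2+3)}\Big[(3\nu-1)\,\hl-6(2\nu-1)\sqrt{\frac\nu{\nu-1}}\;\hl^{3/2}\Big]+O(\hl^2).
\end{equation}
The leading correction reduces the radiation for every $\nu>1$, which is the direction of the holographic result. For example, with KR conditions and $\wt\sigma\to-1$ the ratio is $1-\frac{40}{21}\hl+\frac{48\sqrt2}7\hl^{3/2}$, to be compared with $(3+2\sqrt3)/7$ at infinite coupling. Our expansion is at fixed $\nu$. For $\hl\nu^2\gtrsim1$, which KR conditions never reach at weak coupling, one would also have to resum the Debye mass of $A_0$.

At positive tension the two regimes differ qualitatively. On the gravity side the scalars dual to dimension two operators also become unstable, but only at $1/\nu\approx6.58$ \cite{bmm,yu}. A subcritical wall has $1/\nu<3/2$ with KR conditions and $1/\nu<2$ with reflecting ones, so it never gets there. At weak coupling, instead, all positive tensions above the small value \eqref{sigmamax} are affected. In particular, the $81/80$ enhancement found in \cite{pujolas} is measured against a free vacuum that has no continuation to small nonzero $\lambda$.

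The backreaction does not alter this. As shown in \cite{pujolas}, the semiclassical equations for the wall depend on $\lambda$ only through the function $p$, so \eqref{main} can be inserted in them directly. They change the relation between $\nu-1$ and $\wt\sigma$, and hence \eqref{sigmamax}, by a relative amount of order $(\ell_5/\ell_4)^2$.

\section{Epilogue: A CFT without scalars}\label{sec:BZ}

Eqs. \eqref{poly} and \eqref{odd} did not use supersymmetry. Consider the Banks-Zaks fixed point of $SU(N)$ QCD with $N_f$ massless flavours, in the limit $n_f=N_f/N\to11/2$ where $\lambda$ is small. Then \eqref{odd} gives $c_3=-5/4$ and $c_1=-3/4$. The flat space free energy is $\lambda d\,T^4(1+\frac54n_f)/144$ \cite{kapusta}, so $c_4=7/32$. The conditions at $\nu=1$ lead to
\begin{align}
f_2&=\frac{\lambda d}{2048\pi^4}\,(\nu-1)^2(7\nu^2-26\nu-1),\\
{\cal E}_2&=-\frac{\lambda d}{2048\pi^4}\,(\nu-1)(21\nu^3-59\nu^2-\nu-1).\label{EBZ}
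\end{align}
There is now no marginal operator on the tip. Hence there is no $\lambda^{3/2}$ term and no threshold like \eqref{sigmamax}, and \eqref{EBZ} holds for both signs of the tension.

This gives a last check, which is sensitive to the terms $s^2$ in \eqref{Ws} that cancel in ${\cal N}=4$ SYM. In any CFT, ${\cal E}'(1)=c/\pi^2$, where $c$ is the Weyl anomaly coefficient normalized to $1/120$ for a real scalar \cite{perlmutter}. So \eqref{EBZ} predicts
$$
c-c_{free}=\frac5{16}\,\frac{\lambda d}{16\pi^2}.
$$
The known two-loop correction \cite{jo} is
$$
c-c_{free}=-\frac29\Big(1-\frac7{16}n_f\Big)\frac{\lambda d}{16\pi^2},
$$
which takes exactly this value at $n_f=11/2$.

\section{Conclusions}\label{sec:concl}

\begin{itemize}
\item The radiation of a subcritical DW into ${\cal N}=4$ SYM is given through order $\lambda^{3/2}$ by \eqref{main}, for any $N$. It follows from the two-loop free energy \eqref{f2} and the scalar mass \eqref{delta}.

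\item For negative tension, weak interactions lower the radiation, as in \eqref{ratio}. This extends the comparison of \cite{pujolas} to an interacting theory on the weak side.

\item For positive tension, the maximally symmetric perturbative vacuum ends at \eqref{sigmamax}. The corresponding scalar instability of the gravity dual lies outside the subcritical range. The final state above the threshold, and the way the threshold moves at intermediate coupling, remain open.

\item At the Banks-Zaks fixed point the two-loop radiation is \eqref{EBZ}, for either sign of the tension.

\item Write the logarithmic term in the R\'enyi entropy of a sphere of radius $R$, defined through the thermal free energy on $H_3$ \cite{hmsy,gm}, as $-d\,s(\nu)\log R$. A correction $\Delta f$ that vanishes at $\nu=1$ changes $s$ by $4\pi^2\Delta f/[d(1-\nu)]$. Hence, for ${\cal N}=4$ SYM and index $1/\nu<1$,
$$
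s=s^{free}-\tfrac14\hl\,\nu^2(\nu-1)+\hl^{3/2}\nu^{5/2}\sqrt{\nu-1}+O(\hl^2).
$$
\end{itemize}

\end{document}
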